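# A short proof, and the exact range of validity, of the Hao–Luo ill-posedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Luo stated that the free boundary problem of two-dimensional incompressible ideal MHD is ill-posed at a rigidly rotating disc with magnetic field $bx^\perp$, $|b|\ll1$. Their explicit data converge to the rotation in $C^\infty$, and the flow maps are claimed to diverge in $H^\mu$, $\mu\ge2$, at every positive time. We show that this holds if and only if $b=0$. For $b=0$ we give an elementary proof, valid for every $\mu>5/3$, based on the moment of inertia and the maximum principle. For every $b\neq0$ we show that, on any given time interval, the solutions exist for all large indices and converge to the rotation in every Sobolev norm.

## 1. Statement and background

Identify $\mathbb R^2$ with $\mathbb C$, with $x\cdot x'=\operatorname{Re}(x\overline{x'})$. Let $D$ be the open unit disc, $\partial_\theta$ the angular derivative on $D$, and $\|\cdot\|_s$ the norm of $H^s(D)$. After the magnetic field is divided by the square root of the permeability $\mu_0>0$, the problem reads

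$$
v_t+v\cdot\nabla v+\nabla q=\mathbf H\cdot\nabla\mathbf H,\qquad
\mathbf H_t+v\cdot\nabla\mathbf H=\mathbf H\cdot\nabla v,\qquad
\operatorname{div}v=\operatorname{div}\mathbf H=0 \tag{1}
$$

in a domain $\Omega_t$ that moves with the fluid, with $q=0$ and $\mathbf H\cdot N=0$ on $\partial\Omega_t$. The results below therefore apply to every $\mu_0$.

Take $\Omega_0=D$ and $\mathbf H_0(z)=ibz$, and let $\zeta(t,z)$ be the flow map. The induction equation says that $\mathbf H\circ\zeta=(\nabla\zeta)\mathbf H_0=b\zeta_\theta$. Hence (1) is equivalent to

$$
\zeta_{tt}-b^2\zeta_{\theta\theta}=-(\nabla q)\circ\zeta,\qquad \det\nabla\zeta=1,\qquad q|_{\partial\Omega_t}=0. \tag{2}
$$

A *solution* is a map $\zeta\in C^2([0,T];H^5(D))$ satisfying (2), with each $\zeta(t)$ an embedding of $\overline D$. This includes all smooth solutions. The rotation $\eta(t,z)=e^{it}z$ is a solution, with $q=\frac12(1-b^2)(|x|^2-1)$.

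Following Ebin [E] and Hao–Luo [HL], consider the data

$$
\zeta_n(0)=z,\qquad \partial_t\zeta_n(0)=iz+f_n,\qquad f_n=e^{-n^{1/4}}\bar z^{\,n}, \tag{3}
$$

and put $y_n=\zeta_n-\eta$. The field $f_n$ is divergence-free and curl-free. For every $k$ we have $\|f_n\|_k\le C_kn^ke^{-n^{1/4}}\to0$, so the data converge to those of $\eta$.

The main theorem of [HL] (Theorem 6.6, with the standing assumption of §6.1) is the following statement. Two points about its printed form are discussed in Section 5.

> **Claim.** Let $|b|\ll1$, and suppose that for each $n$, $\zeta_n$ is the unique solution with data (3) on a common interval $[0,T]$. Then $\|(y_n(t),\partial_ty_n(t))\|_\mu\to\infty$ for every $t\in(0,T]$ and every $\mu\ge2$.

**The Claim is false for every $b\ne0$, so it cannot be proved as stated.** We prove its full conclusion for $b=0$ and disprove it for all other $b$.

**Theorem 1.** *Let $b=0$, and suppose that for each $n$, $\zeta_n$ is the unique solution with data (3) on $[0,T]$. Fix $t\in(0,T]$. For all large $n$,*

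$$
\max_{z\in\partial D}\big|\log|\zeta_n(t,z)|\big|>(n+1)^{-2/3}. \tag{4}
$$

*Moreover, $\|y_n(t)\|_\mu\to\infty$ for every $\mu>5/3$.*

Uniqueness is used only to show that $\zeta_n$ has the rotational symmetry of its data. If $\zeta_n$ is smooth, uniqueness among smooth solutions is enough.

**Theorem 2.** *Let $b\ne0$ and $T>0$. For all large $n$ there is a unique solution $\zeta_n$ with data (3) on $[0,T]$, and it is smooth. For every integer $k\ge6$ and all $n\ge n_0(b,T,k)$,*

$$
\sup_{0\le t\le T}\|(y_n(t),\partial_ty_n(t))\|_k\le C(b,T,k)\,\|f_n\|_k\longrightarrow0 .
$$

### Previous work

Ill-posedness for $b=0$ is due to Ebin [E]. Hao [H1] recently lifted it to three dimensions. The only proof of this nonlinear result known to me is Ebin's, which [HL] follows. It linearizes the equation and estimates the second derivative of the nonlocal pressure operator. It then splits the perturbation into three parts and builds an invariant cone for their Sobolev energies.

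Liu and Luo [LL] found that any $b\ne0$ stabilizes high frequencies. They proved local well-posedness in Eulerian variables when the field does not vanish on the boundary. They reconcile this with [HL] as a difference between the Eulerian and Lagrangian frameworks, and [H2] takes the same view.

### What is new

The proof of Theorem 1 uses no linearization, mode decomposition or Sobolev energy estimate. It assumes no uniform bound on the solutions at intermediate times. It also gives more than the Claim: the displacement alone diverges, it does so below $H^2$, and (4) shows the instability in the shape of the domain.

Theorem 2 shows that the flow maps are stable too when $b\neq0$. For short times this is what one would expect from integrating the velocity fields of [LL]. Our proof is independent of [LL] and is a direct Picard iteration.

### Ideas and results used

Using the moment of inertia together with the sign of the pressure is an idea of Sideris [S]. Alazard and Zuily [AZ] apply virial identities to the Rayleigh–Taylor instability. The second moment and the torsional rigidity are paired in the work [GPSY] on vortex patches. The form (2) is standard; see [GW]. Treating the pressure as a smooth function of the flow map goes back to Ebin and Marsden [EM].

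Besides textbook facts, we use one classical result.

**Saint-Venant's inequality** (Pólya [P]). *If $\Omega\subset\mathbb R^2$ is a bounded simply connected domain of area $\pi$, and $\Delta W=-4$ in $\Omega$ with $W=0$ on $\partial\Omega$, then $\int_\Omega W\le\pi/2$.*

## 2. Symmetric domains

Let $m\ge2$ and

$$L=m^{-2/3}.$$

In this section $\Omega\ni0$ is a Jordan domain with $C^3$ boundary and area $\pi$, invariant under rotation by $2\pi/m$. Let $W\ge0$ be as above, extended by zero to a Lipschitz function on the plane. Put

$$
h=W+|x|^2,\qquad E=\int_\Omega|\nabla h|^2,\qquad
J=\int_\Omega|x|^2-\frac\pi2=\int_{\Omega\triangle D}\big||x|^2-1\big|.
$$

The last equality holds because $|\Omega|=|D|$. Integration by parts gives $\int|\nabla W|^2=4\int W$ and $\int x\cdot\nabla W=-2\int W$. Hence

$$
\frac E4-J=\frac\pi2-\int_\Omega W\ge0. \tag{5}
$$

Write $x=e^{\rho+i\varphi}$, so that $E=\iint_\Omega(h_\rho^2+h_\varphi^2)\,d\rho\,d\varphi$.

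**Lemma 3.** *Every interval of length $L$ contains a number $\rho_0$ such that the oscillation of $W$ on the circle $|x|=e^{\rho_0}$ is at most $2L\sqrt E$.*

*Proof.* Since $W_\varphi=h_\varphi$, some $\rho_0$ in the interval satisfies $\int_0^{2\pi}W_\varphi^2\,d\varphi\le E/L$. The function $W$ has period $2\pi/m$ in $\varphi$, and $1/m=L^{3/2}$. So its oscillation is at most

$$
\frac1{2m}\int_0^{2\pi}|W_\varphi|\,d\varphi\le\frac1{2m}\sqrt{2\pi E/L}\le2L\sqrt E.\qquad\square
$$

**Lemma 4.** *Let $x_0$ be a point of $\overline\Omega$ farthest from $0$. If $R=|x_0|\ge e^{2L}$, then*

$$
-x_0\cdot\nabla W(x_0)\le E/L+5R^2L,
$$

*where the gradient is taken from inside $\Omega$.*

*Proof.* Lemma 3 gives a circle $|x|=Re^{-d}$ with $L\le d\le2L$. Its radius is at least $1$, and $\Omega$ is simply connected with area $\pi$. So the circle is not contained in $\Omega$. Thus $W$ vanishes somewhere on it, and $W\le2L\sqrt E$ on all of it.

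With $\tau=\log(R/|x|)$, put

$$
\Phi=2\sqrt E\,\tau+2R^2\tau(d-\tau).
$$

On $\Omega\cap\{\tau<d\}$ we have $\Delta\Phi=-4R^2/|x|^2\le\Delta W$, and $\Phi\ge W$ on the boundary of this set. Hence $\Phi\ge W$ on the set. Both functions vanish at $x_0$, so

$$
-x_0\cdot\nabla W(x_0)\le\partial_\tau\Phi|_{\tau=0}\le2\sqrt E+4R^2L.
$$

Finally, $2\sqrt E\le E/L+L$. $\square$

**Lemma 5.** *Suppose that $\Omega\subset\{|x|\le e^{AL}\}$, where $1\le A\le1/L$. Then $\min(J,L^2)\le CLE$, with $C$ depending only on $A$.*

*Proof.* Lemma 3 gives a circle $\Gamma=\{|x|=e^{\rho_0}\}$ with $-2L\le\rho_0\le-L$. Put

$$
I_\varphi=\{\rho>\rho_0:e^{\rho+i\varphi}\in\Omega\},\qquad g(\varphi)=\int_{I_\varphi}h_\rho^2\,d\rho .
$$

Then $\int g\,d\varphi\le E$. Since $|I_\varphi|\le(A+2)L$, we also have $\int_{I_\varphi}|h_\rho|\,d\rho\le C\sqrt{Lg}$.

*Case 1: $\Gamma\not\subset\Omega$.* Then $W\le2L\sqrt E$ on $\Gamma$. Integrate the identity

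$$
W(e^{\rho_0+i\varphi})=\int_{I_\varphi}(2e^{2\rho}-h_\rho)\,d\rho
$$

in $\varphi$. Since $|\Omega|=\pi$, this gives

$$
2\pi(1-e^{-2L})\le2\big|\Omega\cap\{|x|>e^{\rho_0}\}\big|\le4\pi L\sqrt E+C\sqrt{LE}.
$$

Hence $L^2\le CLE$.

*Case 2: $\Gamma\subset\Omega$.* Then the disc bounded by $\Gamma$ lies in $\Omega$. Put $a=\min_\Gamma h\ge e^{-4L}$. In the variable $s=|x|^2$, the ray of angle $\varphi$ meets $\Omega$ in $[0,s_1)\cup F$. Here $s_1$ is the first exit point, and $F$ is a union of later open intervals, with $W=0$ at their endpoints.

At the first exit point $h=s_1$. Therefore

$$
|s_1-a|\le2L\sqrt E+C\sqrt{Lg}.
$$

Likewise $h=s$ at the endpoints of the intervals of $F$, so $|F|=\int_Fh_s\,ds$. Cauchy–Schwarz gives $|F|\le\int_Fh_s^2\,ds\le Cg$. On $F$ we have $s-a\le e^{2AL}-e^{-4L}\le CL$.

Now compute $\int_\Omega(|x|^2-a)\,dx$ ray by ray, using $dx=\frac12\,ds\,d\varphi$. The result is

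$$
J+\frac\pi2(1-a)^2=\int_0^{2\pi}\Big[\frac14(s_1-a)^2+\frac12\int_F(s-a)\,ds\Big]d\varphi\le CLE.\qquad\square
$$

## 3. Proof of Theorem 1

Write $\zeta=\zeta_n$, $m=n+1$ and $\omega=e^{2\pi i/m}$. The solution $\omega^{-1}\zeta(t,\omega z)$ has the same data as $\zeta$, so it equals $\zeta$. In particular $\zeta(t,0)=0$. Thus Section 2 applies to each $\Omega_t$ and defines $W$, $E(t)$ and $J(t)$. Constants below do not depend on $n$, and $n$ is large.

**Step 1: the moment of inertia is convex.** The vorticity is transported, so it equals $2$ at all times. If $S$ is the symmetric part of $\nabla v$, then

$$
\Delta q=-\operatorname{tr}\big((\nabla v)^2\big)=2-|S|^2\le2.
$$

By the maximum principle,

$$
q\ge-W/2\quad\text{in }\Omega_t. \tag{6}
$$

The kinetic energy is conserved, so

$$
\int_{\Omega_t}|v|^2=\frac\pi2+\kappa,\qquad \kappa=\|f_n\|_0^2=\frac\pi m\,e^{-2n^{1/4}}.
$$

Differentiate $J=\int_D|\zeta|^2-\pi/2$ twice. This gives $J''=2\int|v|^2-2\int x\cdot\nabla q=2\int|v|^2+4\int q$. By (6), (5) and (3),

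$$
J''\ge2\kappa+\frac E2-2J\ge2\kappa,\qquad J(0)=J'(0)=0. \tag{7}
$$

In particular, $J$ is increasing.

Fix $t_*\in(0,T]$ and suppose that (4) fails at $t_*$. Then $\Omega_{t_*}\triangle D$ lies in the annulus $e^{-L}\le|x|\le e^L$. Hence, for an absolute constant $C_0\ge1$,

$$
J(t)\le J(t_*)\le C_0L^2\qquad(0\le t\le t_*). \tag{8}
$$

**Step 2: the fluid was close to the disc at all earlier times.** Let $M\ge1$ be the maximum of $|\zeta|^2$ on $[0,t_*]\times\overline D$. Let $(t_0,z_0)$ maximize

$$
\Theta(t,z)=|\zeta(t,z)|^2+\frac2LJ(t)+(3+2C_0)MLt^2
$$

on the same set. Then $x_0=\zeta(t_0,z_0)$ is a farthest point of $\overline{\Omega_{t_0}}$.

We claim that $|x_0|\le e^{2L}$. Suppose not. Then $0<t_0<t_*$. Both sides of (6) vanish at $x_0$, where the outer normal is $x_0/|x_0|$. So (6) and Lemma 4 give, at $(t_0,z_0)$,

$$
\partial_t^2|\zeta|^2\ge-2x_0\cdot\nabla q(x_0)\ge x_0\cdot\nabla W(x_0)\ge-E/L-5ML.
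$$

By (7) and (8), $\frac2LJ''\ge E/L-4C_0L$. The terms containing $E$ cancel, and we obtain $\Theta_{tt}(t_0,z_0)\ge ML>0$. This is impossible at a maximum, and the claim follows.

Consequently

$$
M\le\max\Theta\le e^{4L}+2C_0L+(3+2C_0)MLT^2.
$$

Since $L\to0$, this gives $M\le e^{2AL}$ for some $A=A(T)\ge1$.

**Step 3: exponential growth.** By Step 2, Lemma 5 applies throughout $[0,t_*]$. Together with (8), it gives $J\le CLE$. So (7) implies

$$
J''\ge2\kappa+\gamma^2J,\qquad\gamma=cL^{-1/2}=c\,m^{1/3},
$$

with $c=c(T)>0$. Therefore

$$
J(t_*)\ge\frac{2\kappa}{\gamma^2}\big(\cosh\gamma t_*-1\big).
$$

The right side tends to infinity, because $m^{1/3}/n^{1/4}\to\infty$. For large $n$ this contradicts (8), which proves (4).

**Step 4: the Sobolev norm.** The continuous function $r(\theta)=|\zeta(t_*,e^{i\theta})|$ has period $2\pi/m$. It takes the value $1$, since otherwise $\overline{\Omega_{t_*}}\subset D$ or $\overline D\subset\Omega_{t_*}$, and the two areas are equal. By (4) it also takes a value with $|r-1|\ge1-e^{-L}$. So there are $z,z'\in\partial D$ with $|z-z'|\le\pi/m$ and

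$$
|y_n(t_*,z)-y_n(t_*,z')|\ge1-e^{-L}-\pi/m\ge L/2 .
$$

For $2/3<\alpha<1$, the embedding $H^{1+\alpha}(D)\subset C^{0,\alpha}(\overline D)$ now gives

$$
\|y_n(t_*)\|_{1+\alpha}\ge c_\alpha\,m^{\alpha-2/3}\longrightarrow\infty .
$$

All higher Sobolev norms diverge as well. $\blacksquare$

## 4. Proof of Theorem 2

Put $\Box=\partial_t^2-b^2\partial_\theta^2$. We show that (2) is a semilinear equation for $\Box$, with no loss of derivatives.

**Step 1: eliminating the pressure.** For complex-valued functions define the Hermitian form

$$
Q(f,g)=\tfrac i2\big(\partial_1f\,\partial_2\bar g-\partial_2f\,\partial_1\bar g\big)=f_z\overline{g_z}-f_{\bar z}\overline{g_{\bar z}} .
$$

Then $Q(\zeta,\zeta)=\det\nabla\zeta$. The chain rule and Stokes' theorem give

$$
2Q(u\circ\zeta,\zeta)=(\det\nabla\zeta)\,(\operatorname{div}u+i\operatorname{curl}u)\circ\zeta,
\qquad
\int_{\partial D}G\cdot\zeta_\theta\,d\theta=2\operatorname{Im}\int_DQ(G,\zeta). \tag{9}
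$$

Both $\partial_t$ and $\partial_\theta$ obey the product rule on $Q$, the latter because rotations have Jacobian $1$. Hence

$$
\Box\det\nabla\zeta=2\operatorname{Re}Q(\Box\zeta,\zeta)-2P,\qquad
P:=b^2Q(\zeta_\theta,\zeta_\theta)-Q(\zeta_t,\zeta_t)\in\mathbb R. \tag{10}
$$

Define $\mathcal L_\zeta G=\big(Q(G,\zeta),\ G\cdot\zeta_\theta|_{\partial D}\big)$. For a solution of (2), the field $\nabla q$ is curl-free and normal to the boundary. So (9) and (10) give

$$
\mathcal L_\zeta(\Box\zeta)=(P,0). \tag{11}
$$

Conversely, let $\zeta\in C^2([0,T];H^5)$ satisfy (11) and (3) and be $C^1$-close to $\eta(t)$ at each time. Then each $\zeta(t)$ is an embedding. By (10), $\Box\det\nabla\zeta=0$. The initial data of this wave equation are $1$ and $\operatorname{div}(iz+f_n)=0$, so $\det\nabla\zeta\equiv1$.

By (9) and (11), the field $(\Box\zeta)\circ\zeta^{-1}$ is curl-free on the Jordan domain $\Omega_t$ and normal to its boundary. It therefore equals $-\nabla q$ for some $q$ vanishing on $\partial\Omega_t$. Thus $\zeta$ solves (2), and it suffices to solve (11) near $\eta$.

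**Step 2: inverting $\mathcal L_\zeta$.** For an integer $k\ge3$, define the real Banach spaces

$$
X^k=\{\zeta\in H^k(D):\zeta_\theta\in H^k(D)\},\qquad \|\zeta\|_{X^k}=\|\zeta\|_k+\|\zeta_\theta\|_k,
$$

$$
Y^k=\Big\{(\alpha,\beta)\in H^{k-1}(D;\mathbb C)\times H^{k-1/2}(\partial D;\mathbb R):\int_{\partial D}\beta\,d\theta=2\operatorname{Im}\int_D\alpha\Big\}.
$$

The spaces $H^{k-1}(D)$ and $H^k(D)$ are algebras. By the trace theorem and (9), the map $(\zeta,G)\mapsto\mathcal L_\zeta G$ is therefore bounded and real-bilinear from $X^k\times H^k$ to $Y^k$.

At the identity map $\zeta=z$, the operator $\mathcal L_z$ prescribes the divergence, the curl and the tangential component of $G$. It is injective, because a field in its kernel is the gradient of a harmonic function that is constant on $\partial D$. It is also onto. Given $(\alpha,\beta)\in Y^k$, take $G=\nabla\phi+i\nabla\psi$, where $\phi,\psi\in H^{k+1}$ solve

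$$
\Delta\phi=2\operatorname{Re}\alpha,\quad\phi|_{\partial D}=0;\qquad
\Delta\psi=2\operatorname{Im}\alpha,\quad\partial_N\psi|_{\partial D}=\beta .
$$

The constraint in $Y^k$ is exactly the solvability condition for this Neumann problem.

Next, $\mathcal L_{\eta(t)}G=\mathcal L_z(e^{-it}G)$. By the Neumann series, $\mathcal L_\zeta^{-1}$ exists on a uniform neighbourhood $\mathcal O_k$ of $\{\eta(t):t\in\mathbb R\}$ in $X^k$, and is bounded, Lipschitz and smooth in $\zeta$ there.

Write $U=(\zeta,\zeta_t)\in Z^k:=X^k\times H^k$. The map $U\mapsto P$ is a bounded quadratic map into $H^{k-1}$, and $(P,0)\in Y^k$ because $P$ is real. So on $\mathcal O_k\times H^k$, equation (11) reads

$$
\Box\zeta=\mathcal G(U),\qquad\mathcal G(U):=\mathcal L_\zeta^{-1}(P,0). \tag{12}
$$

The map $\mathcal G$ takes values in $H^k$. It is smooth, and Lipschitz on bounded sets.

**Step 3: Picard iteration.** Let $R_af(z)=f(e^{ia}z)$. The solution of $\Box\zeta=0$ with data $(\zeta_0,V_0)$ is

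$$
\zeta(t)=\tfrac12(R_{bt}+R_{-bt})\zeta_0+\tfrac12\int_{-t}^tR_{bs}V_0\,ds .
$$

The $\theta$-derivative of the last term is $\frac1{2b}(R_{bt}-R_{-bt})V_0$, which lies in $H^k$. So the formula defines a strongly continuous group $\mathcal S(t)$ on $Z^k$. This is the only use of $b\ne0$.

Equation (12) becomes

$$
U(t)=\mathcal S(t)U(0)+\int_0^t\mathcal S(t-s)\big(0,\mathcal G(U(s))\big)\,ds. \tag{13}
$$

The curve $U_*=(\eta,\eta_t)$ solves (13) for all time, and $\mathcal G$ is Lipschitz on a uniform neighbourhood of it. By Picard iteration and Gronwall's inequality, once $\|f_n\|_k$ is small enough, (13) has a solution $U\in C([0,T];Z^k)$ with data (3), and

$$
\sup_{[0,T]}\|U-U_*\|_{Z^k}\le C(b,T,k)\,\|f_n\|_k .
$$

By (12), $\zeta\in C^2([0,T];H^{k-1})$. For $k\ge6$, Step 1 shows that $\zeta$ is a solution of (2).

Any other solution with the same data satisfies (11). It therefore satisfies (13) with $k=3$ for as long as it stays in $\mathcal O_3$. For large $n$ our solution stays in $\mathcal O_3$, so Gronwall's inequality and continuity show that the two coincide on $[0,T]$. In particular, the solutions obtained for different $k$ agree.

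This proves existence, uniqueness and the estimate. The last step matters only if the Claim is read in the $C^\infty$ class.

**Step 4: smoothness.** Fix a large $n$. Since $\mathcal G$ is smooth, $U\in C([0,T];Z^6)$ depends smoothly on the data. Replacing $f_n$ by $e^{-i(n+1)a}f_n$ produces the solution $e^{-ia}R_a\zeta$. Differentiating in $a$ shows that $\partial_\theta^j\zeta\in C([0,T];H^6)$ for every $j$. So the curves $\partial\Omega_t$ are smooth, uniformly in $t$.

Suppose inductively that $U\in C([0,T];Z^l)$ with $l\ge6$, and consider a time at which $U(t)\in Z^{l+1}$. Change variables by $\zeta(t)$ and repeat Step 2 on the smooth domain $\Omega_t$. This shows that $\mathcal L_{\zeta(t)}:H^{l+1}\to Y^{l+1}$ is invertible. So (13) is locally solvable in $Z^{l+1}$ from that time.

Moreover, $\mathcal G(U)=-(\nabla q)\circ\zeta$, where $\Delta q=-2P\circ\zeta^{-1}$ and $q|_{\partial\Omega_t}=0$. The Dirichlet estimate on $\Omega_t$, the chain rule and the product estimate give

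$$
\|\mathcal G(U)\|_{l+1}\le C\big(\|P\|_l+\|\zeta\|_{l+1}\big)\le C\|U\|_{Z^{l+1}}.
$$

The constant is uniform in $t$, because the highest derivatives enter linearly and $\|U\|_{Z^l}$ is bounded. By Gronwall's inequality and (13), the $Z^{l+1}$ solution starting at $t=0$ stays bounded and has a limit at the end of its interval of existence. It therefore continues to $[0,T]$.

By induction $U\in C([0,T];Z^l)$ for every $l$. Equation (12) then gives smoothness in time. $\blacksquare$

## 5. Comparison with the argument of Hao and Luo

Equation numbers attached to [HL] refer to its arXiv version.

**The missing term.** In the linearized equation [HL, (5.3)], the last two terms are the Lorentz force itself, not its derivative. They do not contain the perturbation $w$, and they become the source term $b^2e^{it}\eta$ in [HL, (5.4)]. The magnetic tension $b^2w_{\theta\theta}$ is lost.

To see its effect, linearize (11) at $\eta$ in the direction $w=a(t)\bar z^{\,n}$. The interior equation holds because $Q(\bar z^{\,n},z)=0$. The boundary equation is $\Box w\cdot\eta_\theta+\Box\eta\cdot w_\theta=0$, which reduces to

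$$
a''=n\big(1-(n+1)b^2\big)\,a .
$$

This agrees with the Eulerian dispersion relation of [LL]. For $b=0$ the growth rate is $\sqrt n$. For any fixed $b\ne0$, all modes with $n+1>b^{-2}$ oscillate.

**The printed form of the Claim.** The statement of [HL, Theorem 6.6] has $-iz$ in the initial velocity. This is a misprint: §6.1 there uses (3), and with $-iz$ the data would not converge to those of $\eta$.

Also, the expanded equation [HL, (4.1)] evaluates $\mathbf H_0$ at the current position instead of the label. Taken literally, its right side at $\eta$ equals $-\eta+b^2(\cos2t-e^{it})\eta$. For $b\ne0$ the rotation $\eta$ would then not be a solution, although the theorem asserts that it is. We have therefore read the Claim as a statement about the MHD system (1), as do the introduction of [HL] and the account in [LL].
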